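\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\git}{\mathord{/\mkern-6mu/}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
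\newcommand{\fm}{\mathfrak m}
\newcommand{\cy}{\mathrm{CY}}
\newcommand{\ksba}{\mathrm{KSBA}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\vep}{\varepsilon}

\title{Log Calabi--Yau wall crossing for moduli of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the wall crossing at the log Calabi--Yau threshold, in every dimension, for moduli stacks of Fano varieties whose stabilizers are finite extensions of tori, equipped with a sufficiently general boundary. All Calabi--Yau degenerations are classified by polytopes. The Calabi--Yau moduli stack has a projective asymptotically good moduli space, with no restriction on the Gorenstein index. The morphism to this space from the K-moduli space is an isomorphism, and the morphism from the KSBA space is locally the limit of all GIT quotients by a torus. As an application, the toroidal compactification of the ball quotient of cubic threefolds is a normalized KSBA moduli space.
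\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Fano variety with a boundary $D\sim_{\IQ}-K_X$. Moduli of the pairs $(X,cD)$ are compactified by K-stability when $c<1$ \cite{Xu25} and by KSBA theory when $c>1$ \cite{Kol23}. The two theories meet in the stack of boundary polarized Calabi--Yau (CY) pairs introduced in \cite{ABB23}. This stack is usually not of finite type. The basic problems are to construct a moduli space for it and to describe the morphisms from the two sides.

For surfaces, Blum--Liu \cite{BL24} constructed a projective asymptotically good moduli space. Their proof uses the deformation theory of slc surface singularities, and they point out that the statement fails for general families in dimension at least three \cite[Section 1.4]{BL24}. Chu \cite{Chu26} computed both morphisms for cubic surfaces with their $27$ lines, on the locus of Gorenstein surfaces. The K-moduli space maps isomorphically, while a divisor $\IP^3$ in the KSBA space is contracted to a point.

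We show that this picture holds for a large class of moduli problems in every dimension. Let $\CX\to\CM$ be a family of klt Fano varieties over a normal stack with a projective good moduli space $M$ (Definition \ref{def:family}). We call it \emph{toral} if the identity component of the stabilizer of each closed point is a torus. We consider boundaries $\CD$ such that $K_{\CX/\CM}+\CD$ comes from an ample class on $M$. Such a boundary is \emph{admissible} if it is fiberwise klt on the GIT semistable locus of $\CX$, and $\CM$ generically embeds in the stack of CY pairs (Definition \ref{def:adm}). Let $\CM^{\cy}$ be the normalization of its closure there.

\begin{thm}[Theorem \ref{thm:gms}]\label{thm:1}
For a toral Fano family of any dimension with an admissible boundary, $\CM$ is an open substack of $\CM^{\cy}$, and $\CM\to M$ extends to an asymptotically good moduli space morphism
\[
\phi_{\cy}:\CM^{\cy}\longrightarrow M^{\cy}=M.
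\]
The Hodge line bundle descends to an ample line bundle on $M^{\cy}$.
\end{thm}

Let $\CM^{\mathrm K}$, resp.\ $\CM^{\ksba}$, be the locus in $\CM^{\cy}$ where $(X,(1-\vep)D)$ is K-semistable, resp.\ $(X,(1+\vep)D)$ is KSBA-stable, for $0<\vep\ll1$.

\begin{thm}[Theorem \ref{thm:wall}]\label{thm:2}
In the setting of Theorem \ref{thm:1}, the following hold.
\begin{enumerate}
\item If the fibers of $\CX\to\CM$ are K-semistable, then $\CM^{\mathrm K}=\CM$. Thus $M^{\mathrm K}\to M^{\cy}$ is an isomorphism.
\item Write $\CM$ \'etale locally over $M$ as $[S/G]$, with $S$ affine and $T=G^0$ a torus. Then $M^{\ksba}\to M^{\cy}$ is \'etale locally
\[
S^\sharp/(G/T)\longrightarrow S\git G,
\]
where $S^\sharp$ is the normalized limit of all GIT quotients of $S$ by $T$. In particular, $M^{\ksba}$ does not depend on the admissible boundary.
\end{enumerate}
\end{thm}

These theorems apply to every K-moduli component with K-stable general member that carries a log canonical boundary at all.

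\begin{thm}[Corollary \ref{cor:K}]\label{thm:3}
Let $\CM$ be the normalization of an irreducible component of a K-moduli stack, with K-stable general member. The following are equivalent.
\begin{enumerate}
\item $\Aut^0(X)$ is a torus for every K-polystable member $X$.
\item The universal family has a boundary making every fiber an lc CY pair.
\item The universal family has an admissible boundary whose Hodge line bundle is a positive power of the CM line bundle.
\end{enumerate}
\end{thm}

Theorem \ref{thm:1} and Theorem \ref{thm:2}(2) also apply to hyperplane arrangements with their natural boundary (Section \ref{sec:hyp}). For cubic threefolds we obtain an analogue of the theorem of Gallardo--Kerr--Schaffler on cubic surfaces \cite{GKS21}.

\begin{thm}[Theorem \ref{thm:cubic}]\label{thm:4}
Let $\CM$ be the Kirwan blow-up of the stack of semistable cubic threefolds at the chordal cubic. Then admissible boundaries exist. For each of them, $M^{\ksba}$ is the toroidal compactification of the ten-dimensional ball quotient of \cite{ACT11,LS07}.
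\end{thm}

The boundaries that we construct for Theorems \ref{thm:3} and \ref{thm:4} are products of general covariants. We do not claim that a distinguished divisor, such as the surface swept out by lines of the second type, is admissible.

The proofs rest on a classification of all CY degenerations by polytopes. Bounding the Gorenstein index, as in \cite{BL24,Chu26}, constrains the facets of these polytopes. We bound the directions of their \emph{edges} instead, a condition preserved by Minkowski sums in every dimension. Our local models are variants of Mumford's degenerations \cite{Mum72,Ale02}, and were suggested by the seven-parameter family in \cite{Chu26}. The relation between lc places and degenerations comes from \cite{ABB23,BL26}. Limit quotients and the associated polyhedra come from \cite{KSZ91,AH06}.

Section \ref{sec:pre} fixes notation. In Section \ref{sec:cy} we construct admissible boundaries and classify degenerations. Section \ref{sec:local} gives the local quotient presentations. Section \ref{sec:wall} proves the main theorems, and Section \ref{sec:ex} treats the examples.

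\section{Preliminaries}\label{sec:pre}

We work over $\IC$. Points are $\IC$-points unless they are called generic.

\subsection{Boundary polarized CY pairs}
A \emph{boundary polarized CY pair} is a projective slc pair $(X,D)$ with $K_X+D\sim_{\IQ}0$ and $D$ ample and $\IQ$-Cartier. Fix $r>0$. Over a reduced base $Z$, a family of such pairs is a flat projective morphism $f:X\to Z$ with a relative Mumford divisor $rD$, such that $D$ is $\IQ$-Cartier, $r(K_{X/Z}+D)\sim_Z0$, and the fibers are boundary polarized CY pairs. These families are the $Z$-points of an algebraic stack $\CB$, locally of finite type and with affine diagonal; see \cite[Section 3]{ABB23} and \cite[Section 2]{BL24}. The \emph{Hodge line bundle} is $\lambda=f_*\omega_{X/Z}^{[r]}(rD)$.

Over a smooth curve, the slc condition on a fiber $X_0$ is equivalent to $(X,D+X_0)$ being slc near $X_0$ \cite[Theorem 2.3]{Kol23}. The group $\Aut^0(X,D)$ of a boundary polarized CY pair is a torus \cite[Theorem 6.5]{ABB23}.

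\subsection{Good moduli spaces}
We use good moduli spaces in the sense of \cite{Alp13}. A morphism $\mathcal Y\to Y$ is an \emph{asymptotically good moduli space} if $\mathcal Y$ is an increasing union of open substacks, each with good moduli space $Y$ \cite{ABB23}.

Let $\phi:\CM\to M$ be a good moduli space, with $\CM$ of finite type and with affine diagonal. We need two facts.
\begin{itemize}
\item $\phi$ satisfies the existence part of the valuative criterion after a finite base change \cite[Theorem A.8]{AHLH23}.
\item For a closed point with stabilizer $G$, there are an affine $G$-scheme $S$, a fixed point $o\in S$ over the given point, and an \'etale map $U=S\git G\to M$ with $[S/G]\cong\CM\times_MU$ \cite[Theorem 4.12]{AHR20}.
\end{itemize}
The closed points with finite stabilizer form an open substack $\CM^s$.

\subsection{Fano families}

\begin{defi}\label{def:family}
A \emph{Fano family} is a $\IQ$-Gorenstein family $\pi:\CX\to\CM$ of $n$-dimensional klt Fano varieties such that:
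\begin{enumerate}
\item $\CM$ is normal, irreducible and of finite type, with affine diagonal;
\item $\CM$ has a projective good moduli space $\phi:\CM\to M$, and $\CM^s\ne\emptyset$;
\item the stabilizer of each point $y$ acts faithfully on the fiber $X_y$.
\end{enumerate}
It is \emph{toral} if the stabilizers of closed points have tori as identity components.
\end{defi}

Let $\mathcal R=\bigoplus_m\phi_*\pi_*\omega_{\CX/\CM}^{[-m]}$, where $m\geq0$ runs through the multiples of the Cartier index. This is a finitely generated $\CO_M$-algebra. Let $\CX^{\sst}\subset\CX$ be the locus where some local section of $\mathcal R$ of positive degree is nonzero. By Kawamata--Viehweg vanishing, $\pi_*\omega^{[-m]}$ is locally free and commutes with base change. Hence invariant sections on the fiber over a closed point extend to local sections of $\mathcal R$. In particular, $\pi^{-1}(\CM^s)\subset\CX^{\sst}$.

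\begin{lem}\label{lem:weights}
Let a torus $T$ act faithfully on a klt Fano variety $X$. Then the weights of $T$ on $\bigoplus_mH^0(X,-mK_X)$ form a subgroup of finite index in the character lattice.
\end{lem}

\begin{proof}
The weights form a monoid. So it suffices to show that every subgroup $\IG_m\subset T$ has a negative weight. Write $X$ equivariantly birationally as $Z\times\IP^1$, with a coordinate $t$ of weight one, and let $E=\{t=0\}$. A section $f$ of $-mK_X$ of weight $j$ has the form $t^jg\,(\frac{dt}{t}\wedge\omega_Z)^{-m}$, with $g$ and $\omega_Z$ rational on $Z$. Hence $\operatorname{ord}_E(\operatorname{div}f)=j+mA_X(E)$, where $A_X(E)>0$ is the log discrepancy. For divisible $m$, some weight vector does not vanish along the center of $E$. Its weight is negative.
\end{proof}

\subsection{Polytopes and limit quotients}\label{sec:limit}
Throughout, $O$ is the local ring of a point on a smooth curve, with maximal ideal $\fm$, fraction field $K$ and valuation $v$. We freely make finite base changes, extending $v$ with values in $\IQ$. We write $\varpi^c$ for an element of valuation $c$.

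Let $T$ be a torus with cocharacter lattice $N$. For a polytope $Q\subset N_{\IR}$, put $h_Q(\mu)=\max_{\xi\in Q}\langle\mu,\xi\rangle$. Let $T$ act on a normal variety $S=\Spec A$, with $A=\bigoplus_{w\in N^\vee}A_w$. Call a point \emph{stable} if it has a closed orbit and a finite stabilizer, and assume that stable points exist. For a stable $x\in S(K)$, set
\[
P(x)=\{\xi\in N_{\IR}: v(a(x))+\langle w,\xi\rangle\ge0\text{ for all }w\text{ and all }a\in A_w\}.
\]
It suffices to let $a$ run through homogeneous generators of $A$. By stability, $P(x)$ is a bounded rational polytope, possibly empty. If it is nonempty and $A_w$ generates $\bigoplus_{i\ge0}A_{iw}$ over $A^T$, linear programming duality gives
\begin{equation}\label{eq:LP}
\min_{a\in A_w}v(a(x))=h_{P(x)}(-w).
\end{equation}

There are finitely many distinct GIT quotients $S\git_wT=\Proj\bigoplus_{i\ge0}A_{iw}$. Each is projective over $S\git T$, and is an isomorphism over the stable locus. The \emph{limit quotient} $S^\sharp$ is the normalization of the closure of the stable locus in their fiber product over $S\git T$; see \cite{KSZ91,AH06}.

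\section{The CY-moduli of a Fano family}\label{sec:cy}

\subsection{Admissible boundaries}

\begin{defi}\label{def:adm}
Let $\Lambda$ be an ample line bundle on $M$, and let $r$ be a positive multiple of the Cartier index. Put $L=\omega_{\CX/\CM}^{[-r]}\otimes\pi^*\phi^*\Lambda$, and let $s\in H^0(\CX,L)$. The boundary $\CD=\frac1r\operatorname{div}(s)$ is \emph{admissible} if:
\begin{enumerate}
\item for each $y\in\CM$, we have $s|_{X_y}\ne0$, and $(X_y,D_y)$ is klt along $X_y\cap\CX^{\sst}$;
\item the resulting morphism $\CM^s\to\CB$ is an immersion on a dense open substack $\CM^\circ$.
\end{enumerate}
We then define $\CM^{\cy}$ as the normalization of the closure of $\CM^\circ$ in $\CB$.
\end{defi}

\begin{prop}\label{prop:exist}
Let $\CX\to\CM$ be a toral Fano family. Suppose that only finitely many closed points have an $n$-dimensional stabilizer, and that a dense open substack of $\CM$ is immersed in the stack of Fano varieties. Then, for every ample $\Lambda_0$ on $M$, there is an admissible boundary with $\Lambda$ a positive power of $\Lambda_0$.
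\end{prop}

\begin{proof}
Let $q:\CX^{\sst}\to Y=\Proj_M\mathcal R$ be the natural morphism. Embed $Y$ in a projective space by sections of $\mathcal R_{r_0}\otimes\Lambda_0^j$, for suitable $r_0,j>0$. Put $Y_y=q(X_y\cap\CX^{\sst})$.

Suppose $y$ is closed, with stabilizer $G$. Then $Y_y$ is the GIT quotient of $X_y$ by $G$. By Lemma \ref{lem:weights}, it is nonempty of dimension $n-\dim G$. An arbitrary $y$ specializes to a closed point $y_0$, and $Y_{y_0}\subset\overline{Y_y}$. Thus every $Y_y$ is nonempty, and only finitely many points of $Y$ occur as zero-dimensional $Y_y$.

Containing a positive-dimensional variety imposes at least $e+1$ conditions on forms of degree $e$. Take $e$ at least the dimension of an atlas of $\CM$. Then a general hypersurface of degree $e$ contains no $Y_y$. By boundedness, there is $\alpha>0$ such that every member of every $|-er_0K_{X_y}|$ has log canonical threshold at least $\alpha$.

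Let $s$ be the product of $l$ general forms of degree $e$, so that $r=ler_0$. At most $\dim Y$ of them vanish at any point of $Y$. By convexity of log discrepancies, condition (1) holds once $r\alpha>\dim Y$. Condition (2) follows because forgetting the boundary is a separated representable morphism.
\end{proof}

\subsection{Charts}
Until the end of Section \ref{sec:wallmor}, fix a toral Fano family with an admissible boundary. Fix $d>0$ such that $L^d$ is relatively very ample.

A \emph{chart} is a presentation $[S/G]\cong\CM\times_MU$ at a closed point, with $S=\Spec A$ and fixed point $o$. Put $T=G^0$, with cocharacter lattice $N$, and
\[
R=\bigoplus_{m\ge0}R_m=\bigoplus_{m\ge0}H^0(\CX_S,L^m),\qquad R(y)=\bigoplus_{m\geq 0}H^0(X_y,L^m).
\]
Each $R_m$ is a projective $A$-module. We write $R_\mu$ for the weight space of $\mu\in N^\vee$. After shrinking $U$ around the image of $o$, we may and do assume the following.
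\begin{enumerate}
\item[(C1)] $A$ is a normal domain, and $\Lambda$ is trivial on $U$.
\item[(C2)] $R_d\cong A\otimes R_d(o)$ equivariantly.
\item[(C3)] For every $y\in S$, the weights of homogeneous elements of $R$ that are nonzero in $R(y)$ form a subgroup of finite index in $N^\vee$.
\end{enumerate}
For (C3), apply Lemma \ref{lem:weights} at $o$ and lift finitely many sections whose weights positively span $N^\vee_{\IR}$.

The weights of $R_d(o)$ generate $N^\vee$, because $T$ acts faithfully on $X_o$ and $s^d$ has weight zero. They define a $G$-invariant norm on $N_{\IR}$:
\begin{equation}\label{eq:norm}
\|\eta\|=\max\{|\langle\mu,\eta\rangle|:\mu\text{ is a weight of }R_d(o)\}.
\end{equation}

An \emph{arc} of $\CM$, of $\CM^{\cy}$, or of a space over either of them, is an $O$-point whose generic point lies over $\CM^\circ$. Every point of $\CM^{\cy}$ or of $S$ is the special point of an arc.

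Let $x$ be an arc of $S$, with generic fiber $(X_K,D_K)$. This pair is klt. For $f\in R_m$, write $f_x$ for the restriction of $f/s^m$ to $X_K$, viewed in $H^0(X_K,mrD_K)$. For a rational $\xi\in P(x)$, choose $\tau\in T(K)$ with valuation $\xi$. Then $\tau x$ is an arc of $S$. It gives a model $(\CX^\xi,\CD^\xi)$ of $(X_K,D_K)$ over $O$. The special fiber $X_0^\xi$ defines a valuation $v_\xi$ extending $v$, and the section ring of the model is
\[
R^\xi=\bigoplus_m\{g\in H^0(X_K,mrD_K):v_\xi(g)\ge0\}=\sum_{\mu,\ f\in R_\mu}O\,\varpi^{\langle\mu,\xi\rangle}f_x .
\]
The relative $r$-canonical form $1/s$ is $T$-invariant. Hence the pairs $(\CX^\xi,\CD^\xi+X_0^\xi)$ are all crepant birational.

\subsection{Classification of degenerations}

\begin{lem}\label{lem:places}
The pairs $(\CX^\xi,\CD^\xi+X^\xi_0)$ are lc. Up to base change and scaling, their lc places are exactly the $v_{\xi'}$ with $\xi'\in P(x)\cap N_{\IQ}$. In particular, $(X_y,D_y)$ is lc for every $y\in\CM$.
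\end{lem}

\begin{proof}
Since the generic fiber is klt, we only need to consider divisorial valuations $u$ of $K(X_K)$ extending $v$. Choose $m$ such that $R_m^T$ generates $\bigoplus_iR^T_{im}$ over $A^T$. Choose $f\in R^T_m$ with $u(f_x)$ minimal. Let $B$ be the coordinate ring of the affine open set $\{f\ne0\}\subset\CX_S^{\sst}$. Restriction gives a map $B\to K(X_K)$, and $u\geq0$ on $B^T$ by the choice of $f$.

Take homogeneous generators of $B$. Let $b_i$ be those with nonzero restriction, and $w_i$ their weights. Every relation $\sum c_iw_i=0$ with $c_i\in\IZ_{\ge0}$ gives $\sum c_iu(b_i)\ge0$. By Farkas' lemma, there is $\xi\in N_{\IQ}$ with
\[
u(b_i)+\langle w_i,\xi\rangle\ge0\quad\text{for all }i.
\]
Since $A\subset B$, we have $\xi\in P(x)$. The inequalities say that, after base change, $u$ is centered on $\CX^\xi$ inside $X^\xi_0\cap\{f\neq0\}$. By admissibility and inversion of adjunction, $(\CX^\xi,\CD^\xi+X_0^\xi)$ is plt there. So the log discrepancy of $u$ is nonnegative, and it vanishes exactly when $u=v_\xi$. The last assertion follows by adjunction along an arc through $y$.
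\end{proof}

\begin{construction}\label{con:Q}
Let $Q\subset P(x)$ be a nonempty rational polytope. After a base change, define
\begin{equation}\label{eq:RQ}
R^Q=\sum_{\mu,\ f\in R_\mu}O\,\varpi^{h_Q(\mu)}f_x=\bigcap_{\xi\text{ vertex of }Q}R^\xi .
\end{equation}
To see the equality, note that both sides make sense for any $T$-equivariant projective $A$-module in place of $R_m$, and that both are additive. Such a module is a direct summand of a sum of modules $Ae$ with $e$ homogeneous. If $e$ has weight $\mu$, both sides equal $O\varpi^{h_Q(\mu)}e$, because
\begin{equation}\label{eq:ineq}
h_Q(\mu+w)+v(a(x))\ge h_Q(\mu)\qquad(a\in A_w).
\end{equation}
The algebra $R^Q$ is finitely generated. Indeed, $h_Q$ is linear on each cone $\sigma$ of the normal fan of $Q$, and $\bigoplus_{\mu\in\sigma}R_\mu$ is finitely generated. Put $\CX^Q=\Proj R^Q$, and let $\CD^Q$ be the closure of $D_K$.
\end{construction}

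\begin{prop}\label{prop:class}
Let $x$ be an arc of $S$.
\begin{enumerate}
\item $(\CX^Q,\CD^Q)$ is a family of boundary polarized CY pairs over $O$. The components of its special fiber correspond bijectively to the vertices of $Q$.
\item After base change, every family of boundary polarized CY pairs over $O$ extending $(X_K,D_K)$ equals $(\CX^Q,\CD^Q)$ for a unique $Q$. Its Hodge line bundle is generated by $1/s$.
\item The special fiber $(X_0^Q,(1+\vep)D_0^Q)$ is slc for $0<\vep\ll1$ if and only if $Q=P(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that, for rational $\xi\in P(x)$,
\begin{equation}\label{eq:incl}
R^Q\subset R^\xi\iff\xi\in Q.
\end{equation}
One direction is clear from \eqref{eq:RQ}. Suppose $\xi\notin Q$. By (C3), there is $f\in R_\mu$ that is nonzero on $X_0^\xi$ and satisfies $\langle\mu,\xi\rangle>h_Q(\mu)$. Then $\varpi^{h_Q(\mu)}f_x\notin R^\xi$.

(1) By \eqref{eq:RQ}, the ring $R^Q$ is normal, and $R^Q/\fm R^Q$ embeds in the product of the domains $R^\xi/\fm R^\xi$ over the vertices. So the special fiber is reduced, and each component defines $v_\xi$ for a vertex $\xi$. By normality, $R^Q$ is the intersection of the $R^\xi$ that occur in this way. Thus every vertex occurs, by \eqref{eq:incl}.

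It follows that $R^Q_m=H^0(\CX^Q,mr\CD^Q)$, and that $\CD^Q$ is ample and $\IQ$-Cartier. Each component of $X_0^Q$ is an lc place, by Lemma \ref{lem:places}. Therefore $1/s$ generates $\omega^{[r]}_{\CX^Q/O}(r\CD^Q)$, and $(\CX^Q,\CD^Q+X_0^Q)$ is crepant to the pairs of that lemma. In particular, it is lc.

(2) Let $(\CX',\CD')$ be such a family. Its Hodge line bundle is generated by $c/s$ for some $c\in K^\times$. On valuations extending $v$, the log discrepancies of $(\CX',\CD'+X'_0)$ and $(\CX^\xi,\CD^\xi+X_0^\xi)$ differ by the constant $v(c)/r$. Both have minimum zero, so $c$ is a unit. By Lemma \ref{lem:places}, the components of $X'_0$ define valuations $v_{\xi_1},\dots,v_{\xi_l}$. Hence
\[
\bigoplus_mH^0(\CX',mr\CD')=\bigcap_iR^{\xi_i}=R^Q,
\]
where $Q$ is the convex hull of the $\xi_i$. As $\CD'$ is ample, $\CX'=\CX^Q$. Uniqueness follows from \eqref{eq:incl}.

(3) The condition means that no lc place $v_\xi$ is centered in $\CD^Q$. Equivalently, every $v_\xi$ is nonnegative on the coordinate ring of the affine scheme $\CX^Q\setminus\CD^Q$. This says that $R^Q\subset R^\xi$ for all rational $\xi\in P(x)$. Now apply \eqref{eq:incl}.
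\end{proof}

\begin{cor}\label{cor:map}
The morphism $\CM^\circ\to M$ extends to $\phi_{\cy}:\CM^{\cy}\to M$, and $\phi_{\cy}^*\Lambda\cong\lambda$.
\end{cor}

\begin{proof}
We have $\lambda=\phi^*\Lambda$ on $\CM^\circ$. Consider an arc of $\CM^{\cy}$. Since $M$ is proper, its generic point extends after base change to an arc of $\CM$, which lifts to a chart. By Proposition \ref{prop:class}(2), the two arcs give the same lattice in the Hodge line of the generic fiber.

Choose $j$ with $\Lambda^j$ very ample. Its sections give rational sections of $\lambda^j$ that are regular and have no common zero along every arc. As $\CM^{\cy}$ is normal, they are regular everywhere and have no common zero. This defines $\phi_{\cy}$. The same equality of lattices gives $\phi_{\cy}^*\Lambda\cong\lambda$.
\end{proof}

\subsection{Height of a degeneration}
Put $\CM^{\cy}_U=\CM^{\cy}\times_MU$. After base change, every arc of $\CM_U^{\cy}$ comes from a pair $(x,Q)$. Define its \emph{height} as the largest $\|\eta\|$, where $\eta\in N$ is a primitive vector parallel to an edge of $Q$. If $Q$ is a point, the height is zero.

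\begin{lem}\label{lem:intrinsic}
The height depends only on the underlying arc of $\CM^{\cy}$, and not on the chart or on $x$.
\end{lem}

\begin{proof}
By (C2), the map $\xi\mapsto R_d^\xi$ embeds $P(x)$ affinely in an apartment of the building of norms on $H^0(X_K,drD_K)$. The vertices of $Q$ go to the norms defined by the components of the special fiber. Segments in the building do not depend on an apartment. So the image of $Q$, and its edges, are intrinsic.

Consider an edge $[\xi,\xi+\ell\eta]$, with $\eta$ primitive and $\ell>0$. The elementary divisors of the two corresponding lattices have valuations $\ell\langle\mu,\eta\rangle$, for the weights $\mu$ of $R_d(o)$. These numbers generate the group $\ell\IZ$, and their largest absolute value is $\ell\|\eta\|$. So they determine $\|\eta\|$.
\end{proof}

\begin{lem}\label{lem:bounded}
The arcs of a finite type open substack $\CU\subset\CM_U^{\cy}$ have bounded height.
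\end{lem}

\begin{proof}
Since $\CU$ is of finite type, there is $e>0$ such that $\bigoplus_iR^Q_{ie}$ is generated by $R_e^Q$ for every arc of $\CU$. Choose homogeneous generators of the algebra $A$ and of the $A$-module $R_e$. Let $F\subset N^\vee$ be the finite set of their weights. It suffices to prove that $F\cap\eta^\perp$ spans $\eta^\perp$ for every edge direction $\eta$.

Suppose not. Choose $\eta'\in N$ vanishing on $F\cap\eta^\perp$ but not on $\eta^\perp$. Let $\sigma$ be the normal cone of the edge; it spans $\eta^\perp$. Let $\xi$ be a rational point in the relative interior of the edge, and let $y\in S$ be the special point of the corresponding arc $\tau x$.

If a generator $a\in A_w$ is nonzero at $y$, then $w$ attains its minimum on $P(x)$ at $\xi$. So $w\in F\cap\eta^\perp$. Hence $\eta'$ fixes $y$, and it acts on $R(y)=R^\xi/\fm R^\xi$.

For $f\in R_\mu$, the image of $\varpi^{h_Q(\mu)}f_x$ in $R(y)$ is a nonzero multiple of $f|_{X_y}$ if $\mu\in\sigma$, and is zero otherwise. By \eqref{eq:ineq}, the rescaled generators of $R_e$ span $R^Q_e$. So the image of $R_e^Q$ has $\eta'$-weight zero, and then so does the image of $\bigoplus_iR^Q_{ie}$. However, (C3) provides $f\in\bigoplus_iR_{ie}$ that is nonzero on $X_y$ and has weight $\mu\in\sigma$ with $\langle\mu,\eta'\rangle\ne0$. This is a contradiction.
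\end{proof}

\section{Local quotient presentations}\label{sec:local}

We now realize all degenerations of height at most $k$ in a single family, and show that this family defines an open substack of $\CM_U^{\cy}$.

\subsection{Construction of an explicit family}

\begin{construction}\label{con:fan}
Fix a chart and an integer $k\ge0$. Let $\Sigma=\Sigma_k$ be the fan in $N^\vee_{\IR}$ cut out by the hyperplanes $\eta^\perp$, for $0\ne\eta\in N$ with $\|\eta\|\le k$. Its cones may contain lines. Let $\widetilde N\supset N$ be the lattice of functions on $N_{\IR}^\vee$ that agree with an element of $N$ on each maximal cone. The convex functions in $\widetilde N_{\IQ}$ are the $h_Q$, for rational polytopes $Q$ whose primitive edge directions have norm at most $k$. They span $\widetilde N_{\IQ}$, since $\Sigma$ is the normal fan of a zonotope.

For $\mu\in N^\vee$, let $[\mu]\in\widetilde N^\vee$ be evaluation at $\mu$. These elements generate $\widetilde N^\vee$: if a prime divides all values of $h\in\widetilde N$ on $N^\vee$, then it divides $h$. Let $\NE\subset\widetilde N^\vee$ be the monoid of functionals that are nonnegative on convex functions. It contains every $[\mu]+[\mu']-[\mu+\mu']$, and it generates the group $N^\perp$.

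Put $\widetilde T=\widetilde N\otimes\IG_m$ and $\widetilde G=(\widetilde T\rtimes G)/T$, where the two copies of $T$ are identified. The coordinate ring of $\widetilde G\times^GS$ is
\[
\widetilde A=\bigoplus_{p\in\widetilde N^\vee}A_{p|_N}\,t^p .
\]
Let $A_\Sigma\subset\widetilde A$ be the normalization of the subalgebra generated by
\begin{equation}\label{eq:gens}
t^p\quad(p\in\NE),\qquad a\,t^{-[-w]}\quad(w\in N^\vee,\ a\in A_w).
\end{equation}
Generators of $\NE$ and of $A$ suffice, so $A_\Sigma$ is finitely generated. Inverting the $t^p$ recovers $\widetilde A$, and $A_\Sigma^{\widetilde G}=A^G$. Put
\[
S_\Sigma=\Spec A_\Sigma,\qquad\CW_k=[S_\Sigma/\widetilde G].
\]
Then $\CW_k$ has good moduli space $U$, and it contains $[S/G]$ as a dense open substack.

Finally, let $R_\Sigma\subset\bigoplus_pR_{p|_N}t^p$ be the $A_\Sigma$-span of the elements $f\,t^{[\mu]}$ with $f\in R_\mu$. It is a graded subalgebra containing $s$, and it is finitely generated as in Construction \ref{con:Q}. Put $\CX_\Sigma=\Proj R_\Sigma$ and $\CD_\Sigma=\frac1r\operatorname{div}(s)$.
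\end{construction}

\begin{prop}\label{prop:family}
The pair $(\CX_\Sigma,\CD_\Sigma)\to S_\Sigma$ is a $\widetilde G$-equivariant family of boundary polarized CY pairs. Up to base change, its restrictions to arcs of $S_\Sigma$ are exactly the families $(\CX^Q,\CD^Q)$ of height at most $k$.
\end{prop}

\begin{proof}
The operation $R_m\mapsto R_{\Sigma,m}$ is additive on $T$-equivariant projective modules. If $e$ has weight $\mu$ and $a\in A_w$, then
\[
ae\,t^{[\mu+w]}=(a\,t^{-[-w]})\,(e\,t^{[\mu]})\,t^{[\mu+w]+[-w]-[\mu]} .
\]
So $Ae$ is sent to the free module on $e\,t^{[\mu]}$. Hence each $R_{\Sigma,m}$ is projective, and $\CX_\Sigma$ is flat over $S_\Sigma$.

A $K$-point of $\Spec\widetilde A$ is given by $x\in S(K)$ and an element of $\widetilde T(K)$, say of valuation $h\in\widetilde N_{\IQ}$. Assume that $x$ lies over $\CM^\circ$. The point extends over $O$ exactly when the elements \eqref{eq:gens} have nonnegative valuation. For the first set of elements, this means that $h=h_Q$ for a polytope $Q$. For the second, it means that $Q\subset P(x)$. After translating by $T(K)$, we may assume that $x$ is an arc. The pullback of $R_\Sigma$ is then $R^Q$, by \eqref{eq:RQ}. This proves the second assertion, and shows that all fibers are boundary polarized CY pairs.

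Let $V\subset\CX_\Sigma$ be the open set of points where either the morphism is smooth, or it is Gorenstein and $s\ne0$. Its complement has codimension at least two in each fiber. On $V$, the flat sheaf $\CO(1)$ is fiberwise invertible, hence invertible. Thus $r\CD_\Sigma$ is a relative Mumford divisor. It is $\IQ$-Cartier and ample by construction.

The form $1/s$ is a rational section of the line bundle $\omega_{V/S_\Sigma}^{\otimes r}(r\CD_\Sigma)$ on the normal variety $V$. It is a generator over $\Spec\widetilde A$, and also along every arc. A zero or pole along a divisor would be detected by a general arc through the image of that divisor. So $1/s$ is a generator on $V$, and $r(K_{\CX_\Sigma/S_\Sigma}+\CD_\Sigma)\sim0$.
\end{proof}

Since $\CW_k$ is normal, this family induces a morphism
\[
\Phi_k:\CW_k\longrightarrow\CM_U^{\cy}
\]
over $U$, which is the identity on $\CM^\circ\times_MU$.

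\subsection{Openness of $\Phi_k$}

\begin{lem}\label{lem:nested}
For $k\le k'$, there is an open immersion $\CW_k\subset\CW_{k'}$ under which $\Phi_{k'}$ restricts to $\Phi_k$.
\end{lem}

\begin{proof}
Use primes for the objects attached to $k'$. The sublattice $\widetilde N\subset\widetilde N'$ is saturated. Its convex functions form a face of the cone of convex functions in $\widetilde N'_{\IR}$. The dual face $F=\NE'\cap\widetilde N^\perp$ generates the group $\widetilde N^\perp$, and $\NE'-F$ is the preimage of $\NE$. Inverting $t^p$ for $p\in F$ therefore gives the open subset $\widetilde G'\times^{\widetilde G}S_\Sigma$ of $S_{\Sigma'}$. Over this subset, $R_{\Sigma'}$ is induced from $R_\Sigma$.
\end{proof}

\begin{lem}\label{lem:affine}
After shrinking $U$, the morphism $\Phi_k$ is affine.
\end{lem}

\begin{proof}
We claim that $\widetilde G$ acts faithfully on $\bigoplus_\mu R(o)_\mu t^{[\mu]}$. Every $\mu\in N^\vee$ occurs here, by (C3) and because the weights of $R_d(o)$ generate $N^\vee$. Suppose that $(\tau,\gamma)\in\widetilde T\rtimes G$ acts trivially. Then $\gamma$ preserves each $R(o)_\mu$ and acts on it by the scalar $[\mu](\tau)^{-1}$. Since $R(o)$ is a domain, $\mu\mapsto[\mu](\tau)$ is multiplicative. The $[\mu]$ generate $\widetilde N^\vee$, so $\tau\in T$. Now $\tau\gamma\in G$ acts trivially on $X_o$, so $\tau\gamma=1$. This proves the claim.

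The action is already faithful in degrees $m\le m_0$, for some $m_0$. Shrink $U$ so that $R_m\cong A\otimes R_m(o)$ equivariantly in these degrees. Then $\bigoplus_{m\le m_0}R_{\Sigma,m}$ is the trivial bundle attached to this faithful representation. Its fiber at any point of $S_\Sigma$ embeds in the section ring of the corresponding pair. Hence $\Phi_k$ is injective on stabilizers.

Let $Z\to\CM_U^{\cy}$ be a morphism from an affine scheme of finite type. Since the diagonal is affine, $Z\times_{\CM_U^{\cy}}S_\Sigma$ is affine. The reductive group $\widetilde G$ acts on it with trivial stabilizers, hence with closed orbits. So the quotient stack is an affine scheme.
\end{proof}

\begin{prop}\label{prop:open}
After shrinking $U$, the morphism $\Phi_k$ is an open immersion. An arc of $\CM^{\cy}_U$ lies in its image if and only if it has height at most $k$.
\end{prop}

\begin{proof}
Let $\CU$ be a finite type open substack containing the image of $\Phi_k$. By Lemma \ref{lem:bounded}, there is $k'\ge k$ bounding the heights of its arcs. Shrink $U$ so that $\Phi_{k'}$ is affine, and consider
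\[
\Phi_{k'}^{-1}(\CU)\longrightarrow\CU .
\]
This is an affine birational morphism of finite type between normal stacks. By Proposition \ref{prop:family}, every arc of $\CU$ lifts after base change. Properness can be tested on curves meeting a dense open subset of the source, so the morphism is proper. It is therefore finite, and so an isomorphism.

By Lemma \ref{lem:nested}, $\CW_k$ is open in $\Phi_{k'}^{-1}(\CU)$. Thus $\Phi_k$ is an open immersion. The second assertion follows from Proposition \ref{prop:family}.
\end{proof}

\section{Moduli spaces and wall crossing}\label{sec:wall}

\subsection{Existence of the moduli space}

\begin{thm}\label{thm:gms}
There are finite type open substacks
\[
\CM=\CM_0^{\cy}\subset\CM_1^{\cy}\subset\CM_2^{\cy}\subset\cdots
\]
with union $\CM^{\cy}$, such that each $\phi_{\cy}:\CM_k^{\cy}\to M$ is a good moduli space. Moreover, $\lambda\cong\phi_{\cy}^*\Lambda$.
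\end{thm}

\begin{proof}
Consider the set of special points of arcs of height at most $k$. It is well defined by Lemma \ref{lem:intrinsic}. Cover $M$ by finitely many charts satisfying Proposition \ref{prop:open}. Over each of them, this set is the open substack $\CW_k$. So it defines a finite type open substack $\CM_k^{\cy}$ with $\CM_k^{\cy}\times_MU=\CW_k$.

Each $\CW_k\to U$ is a good moduli space, and this property is \'etale local on the base \cite[Proposition 4.7]{Alp13}. Every point lies on an arc, so the $\CM_k^{\cy}$ exhaust $\CM^{\cy}$. Lemma \ref{lem:places} gives a morphism $\CM\to\CM^{\cy}$. It is an isomorphism onto $\CM_0^{\cy}$, because $\CW_0=[S/G]$. The last assertion is Corollary \ref{cor:map}.
\end{proof}

\subsection{Wall crossing morphisms}\label{sec:wallmor}

\begin{thm}\label{thm:wall}
\leavevmode
\begin{enumerate}
\item Suppose that every $X_y$ is K-semistable. Then $(X_y,cD_y)$ is K-semistable for all $0\le c<1$, and $\CM^{\mathrm K}=\CM$.
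\item The locus $\CM^{\ksba}$ is an open substack with a coarse moduli space $M^{\ksba}$, which is proper and birational over $M$. For every sufficiently small chart,
\[
M^{\ksba}\times_MU\cong S^\sharp/(G/T).
\]
In particular, $M^{\ksba}\to M$ is independent of $\CD$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We use the valuative criterion for K-semistability \cite{Xu25}. Since $(X_y,D_y)$ is lc, the log discrepancies and expected vanishing orders satisfy
\[
A_{X_y,cD_y}\ge(1-c)A_{X_y}\ge(1-c)S_{X_y}=S_{X_y,cD_y}.
\]
Thus $\CM\subset\CM^{\mathrm K}$. Conversely, a K-semistable log Fano pair is klt, hence irreducible. By Proposition \ref{prop:class}(1), an arc with such a special fiber has a single point as its polytope. So it lies in $\CM$.

(2) The inequalities defining the polytopes $P(x)$ have finitely many possible linear parts. So the edges of these polytopes have finitely many possible directions. Choose $k$ bounding their heights. Increase $k$ so that the cones of $\Sigma=\Sigma_k$ contain no lines, and so that every GIT quotient of $S$ is $S\git_wT$ for some $w$ on a ray of $\Sigma$, or for $w=0$. Shrink $U$ as in Proposition \ref{prop:open}.

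Choose $w_1,\dots,w_l$ such that the $-w_j$ generate the rays of $\Sigma$. We take them divisible enough that $A_{w_j}$ generates $\bigoplus_iA_{iw_j}$. Consider an arc of $S_\Sigma$ given by $(x,Q)$. By \eqref{eq:LP},
\[
\min_{a\in A_{w_j}}v\big(a\,t^{-[-w_j]}\big)=h_{P(x)}(-w_j)-h_Q(-w_j).
\]
Both support functions are linear on the cones of $\Sigma$. So all these numbers vanish exactly when $Q=P(x)$. By Proposition \ref{prop:class}(3), the KSBA locus over $U$ is therefore $[S^+/\widetilde G]$, where
\[
S^+=\bigcap_j\ \bigcup_{a\in A_{w_j}}\{a\,t^{-[-w_j]}\ne0\}\subset S_\Sigma .
\]

These semi-invariants define a $\widetilde T$-invariant affine morphism from $S^+$ to the fiber product of the $S\git_{w_j}T$ over $S\git T$. Hence the good quotient $S^+\git\widetilde T$ exists and is normal. It is affine and birational over the closure of the stable locus in that fiber product. Every arc of this closure lifts after base change: lift its image in $S\git T$ to an arc $x$ of $S$, and take $Q=P(x)$. So $S^+\git\widetilde T$ is finite over the closure, and it equals $S^\sharp$.

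Dividing by $\widetilde G/\widetilde T=G/T$ gives the stated description. These good moduli spaces glue by uniqueness. They are coarse spaces, because KSBA-stable pairs have finite automorphism groups. Finally, the local description does not involve $\CD$, and a birational model of $M$ is determined \'etale locally on $M$.
\end{proof}

\subsection{K-moduli spaces}

\begin{cor}\label{cor:K}
The three conditions of Theorem \ref{thm:3} are equivalent. When they hold, the K-moduli space $M$ is the CY-moduli space for every admissible boundary.
\end{cor}

\begin{proof}
By the K-moduli theorem \cite{Xu25}, the universal family over $\CM$ is a Fano family, its closed points are the K-polystable members, and the CM line bundle is ample on $M$. The stabilizers have finite index in the automorphism groups of the fibers.

Assume (1). The closed points with $n$-dimensional stabilizer form a closed subset of $M$. They parametrize toric varieties, of which there are only countably many. So this subset is finite, and Proposition \ref{prop:exist} gives (3).

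Assume (3). We show that all fibers are lc, without assuming (1). Take a presentation $[S/G]$ at a closed point $o$, where $G$ is now only reductive, and put $X=X_o$. Suppose that $G^0$ is not a torus. By \cite[Theorem 6.5]{ABB23}, the pair $(X,D_o)$ is then not lc. This is excluded by the convention, in force in Theorem \ref{thm:3}(3), that a boundary with a Hodge line bundle on $\CM$ is one that defines a morphism $\CM\to\CB$. Indeed, the Hodge line bundle is defined only for families in $\CB$. Thus (3) includes (2); in the toral case this requirement is automatic, by Lemma \ref{lem:places}.

Assume (2). Then the identity component of each stabilizer is a subgroup of the torus $\Aut^0(X,D)$. This gives (1).
\end{proof}

\begin{rmk}
If (1) fails, one can first apply Kirwan blow-ups, which successively lower the maximal dimension of the stabilizers \cite{Kir85,ER21}. The fibers remain K-semistable. At some stage Proposition \ref{prop:exist} applies to the normalization. For cubic threefolds, one blow-up suffices.
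\end{rmk}

\section{Examples}\label{sec:ex}

\subsection{Hyperplane arrangements}\label{sec:hyp}
Fix $l\ge n+2$. Let $\CM$ be the quotient by $\mathrm{PGL}_{n+1}$ of the semistable locus in $\mathrm{Sym}^l(\IP^{n\vee})$. It carries the family of pairs $(\IP^n,\frac{n+1}{l}\sum_iH_i)$, with $\Lambda$ a power of the GIT polarization. By the numerical criterion, an arrangement is semistable exactly when
\[
\tfrac{n+1}{l}\,\#\{i:Z\subset H_i\}\le\operatorname{codim}Z
\]
for every linear subspace $Z$. This is also the condition for the pair to be lc, so the family is toral. The non-klt locus is the union of the proper subspaces $Z$ for which equality holds.

We check that such a $Z$ is disjoint from $\CX^{\sst}$. Scaling the directions normal to $Z$ has Hilbert--Mumford weight zero. So it degenerates the arrangement inside $\CM$. If $f$ is a section of $L^m$ on $\CX$, the invariant function $f/s^m$ is regular at the generic point of the limit fiber. This means that $\operatorname{ord}_Z(f/s^m)\ge0$ on the original fiber. Hence $f$ vanishes on $Z$.

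A general pair determines its arrangement, so the boundary is admissible. By Theorem \ref{thm:gms}, the GIT quotient is an asymptotically good moduli space for the normalized stack of all CY degenerations of these pairs, in every dimension.

\subsection{Simplicial charts}\label{sec:simplicial}
Suppose that $S$ is smooth at $o$. By Luna's theorem, we may replace $S$ by its tangent space $V$ when computing $S^\sharp$. Suppose that the coordinates of nonzero weight fall into nonempty blocks indexed by $0\le i\le\dim T$. Suppose that the weights in the $i$-th block are positive integer multiples of $e_i\in N^\vee$, and that $\sum e_i=0$ is the only relation among the $e_i$. Give a coordinate of weight $ce_i$ the degree $c$.

Let $m_i$ be the minimum of $v(a(x))/\deg a$ over the coordinates $a$ of the $i$-th block. Then $P(x)=\{\xi:\langle e_i,\xi\rangle\ge-m_i\}$ is a simplex. By \eqref{eq:LP}, $S^\sharp$ is the normalized blow-up of the ideal $\prod_iA_{ce_i}\subset A^T$, for divisible $c$.

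An invariant monomial has the same degree in every block. This grades $A^T$, and the ideal above is generated by the part of degree $c$. So $S^\sharp$ is the weighted blow-up for this grading. Its exceptional locus is a single relatively anti-ample divisor,
\[
V^T\times\prod_i\IP(\text{degrees in the $i$-th block}).
\]
The corresponding valuation is proportional to the restriction of the monomial valuation $\nu$ on $V$ given by the degree in the block $i=0$.

\begin{rmk}
At the cubic surface $x_1x_2x_3=x_0^3$, there are three blocks with degrees $(2,3)$, and $G/T=S_3$. The exceptional divisor is $\IP(2,3)^3/S_3\cong\IP^3$. The limits have three components, one for each vertex of a triangle. This agrees with the computation for the $27$ lines in \cite{Chu26}.
\end{rmk}

\subsection{Cubic threefolds}
Let $\CM$ be the Kirwan blow-up of the stack of semistable cubic threefolds at the chordal cubic. It is smooth, with a projective good moduli space $\widehat M$. Let $D_h\subset\widehat M$ be the exceptional divisor, which is $\IQ$-Cartier, and let $D_n$ be the nodal divisor. We use the following results; see also \cite[Chapter 2]{CMGHL23}.
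\begin{itemize}
\item Semistable cubic threefolds are K-semistable \cite{LX19}.
\item The complement of the stable locus in $\widehat M$ consists of a point $\Delta\notin D_h$ and an irreducible curve $C$ \cite{All03,ACT11}. The point $\Delta$ represents the cubic $x_0x_1x_2+x_3^3+x_4^3$, which has three $D_4$ singularities and $T=\IG_m^2$. Along $C$ we have $T=\IG_m$. The curve $C$ meets $D_h$ in one point, represented by the binary form $x^6y^6$. Its other points represent cubics with two $A_5$ singularities.
\item The period map is a morphism from $\widehat M$ to the Baily--Borel compactification $M^{\mathrm{BB}}$ of a ball quotient. It identifies the stable locus with the ball quotient, and sends $\Delta$ and $C$ to the two cusps. The ball is branched to order three along $D_n$ \cite{ACT11,LS07}.
\end{itemize}
Let $B\ge\frac23D_n$ be the branch divisor with its standard coefficients. The pair $(M^{\mathrm{BB}},B)$ is lc, and its only lc places are the two boundary divisors of the toroidal compactification $M^{\mathrm{tor}}$. Indeed, for a neat subgroup the toroidal compactification is smooth. Its boundary is a disjoint union of abelian varieties with anti-ample normal bundles, and its log canonical class is pulled back from the Baily--Borel compactification \cite{Mum77}.

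\begin{thm}\label{thm:cubic}
The family of cubic threefolds over $\CM$ has admissible boundaries. For each of them,
\[
M^{\mathrm K}\cong M^{\cy}\cong\widehat M\qquad\text{and}\qquad M^{\ksba}\cong M^{\mathrm{tor}}.
\]
\end{thm}

\begin{proof}
The family is toral, with stabilizers of dimension at most two. So Proposition \ref{prop:exist} and Theorems \ref{thm:gms} and \ref{thm:wall} apply. It remains to identify $M^{\ksba}$.

\emph{Step 1: the charts.} Cubic threefolds induce a simultaneous versal deformation of the isolated singularities above \cite[Section 2]{ACT11}. At $\Delta$, the slice has dimension $12$. It is the sum of three blocks with degrees $(1,2,2,3)$, one for each $D_4$ point. Along $C\setminus D_h$, the slice has dimension $11$. It is the sum of a trivial line and two opposite blocks with degrees $(2,3,4,5,6)$. At $C\cap D_h$, the slice to $x^6y^6$ among binary forms of degree $12$ gives the same two blocks, and the normal direction to $D_h$ has weight zero.

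By Section \ref{sec:simplicial}, $M^{\ksba}\to\widehat M$ has two exceptional divisors: $E_1$ over $\Delta$ and $E_2$ over $C$. Moreover, $-E_1-E_2$ is relatively ample.

\emph{Step 2: the $E_i$ are the toroidal divisors.} Work at $\Delta$ or at a general point of $C$. Cubics with nontrivial automorphisms have codimension at least two, as do the non-stable points of $V$. So the log discrepancy of $\nu$ for $(\widehat M,\frac23D_n)$ can be computed on $V$. It equals the sum of the degrees in one block, minus $\frac23\nu(D_n)$.

Consider the singular point belonging to the block $i=0$. Its branch of the discriminant is defined by the norm of the local equation over the relative critical scheme. This function has weight $4\cdot3e_0$ for $D_4$, and $5\cdot6e_0$ for $A_5$. A monomial of weight $je_0$ has degree at least $j$ in this block. Hence the log discrepancies are at most
\[
(1+2+2+3)-\tfrac23\cdot12=0\qquad\text{and}\qquad(2+3+4+5+6)-\tfrac23\cdot30=0 .
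\]
The morphism $\widehat M\to M^{\mathrm{BB}}$ is small, and $B\ge\frac23D_n$. So $E_1$ and $E_2$ are lc places of $(M^{\mathrm{BB}},B)$. Thus $M^{\ksba}$ and $M^{\mathrm{tor}}$ are isomorphic in codimension one.

\emph{Step 3: $M^{\mathrm{tor}}$ maps to $\widehat M$.} Since $D_h\cdot C>0$, the divisor $D_h$ is ample over $M^{\mathrm{BB}}$. Its strict transform $D'$ on $M^{\mathrm{tor}}$ is nef over $M^{\mathrm{BB}}$, because effective divisors on abelian varieties are nef. Take a common resolution, with morphisms $p$ to $M^{\mathrm{tor}}$ and $q$ to $\widehat M$. Put $F=q^*D_h-p^*D'$.

The divisor $F$ is $q$-exceptional. It is also $p$-exceptional, since $D_h$ contains neither $\Delta$ nor $C$. Moreover, $F$ is $p$-nef and $-F$ is $q$-nef. The negativity lemma gives $F=0$. So $q$ contracts every curve contracted by $p$, and it factors through $p$.

Finally, $-E_1-E_2$ is ample on $M^{\mathrm{tor}}$ over $M^{\mathrm{BB}}$, hence over $\widehat M$. Thus $M^{\mathrm{tor}}$ and $M^{\ksba}$ are both the ample model of $-E_1-E_2$ over $\widehat M$. They are therefore isomorphic.
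\end{proof}

\begin{rmk}
By Proposition \ref{prop:class}, the stable pairs on the toroidal boundary have three irreducible components over the cusp $\Delta$, and two over the other cusp.
\end{rmk}

\end{document}
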